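\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\SU}{\mathrm{SU}(2)}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\eig}{\mathcal{E}}
\newcommand{\slopes}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[$A$-polynomials and the detection of two--bridge knots]{The $A$-polynomial, metabelian representations and the detection of two--bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

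\begin{abstract}
We prove that the $A$-polynomial is a complete invariant of two--bridge knots, chirality included. The proof uses only the tangent lines to its zero locus at the point given by the metabelian representations. Their slopes are congruent modulo $4$ to quotients of Reidemeister torsions of the double branched cover. As an application, we show that no other knot, except possibly a prime satellite knot, shares the $A$-polynomial of a two--bridge knot. In particular, the $A$-polynomial detects every two--bridge knot among all hyperbolic knots and among all alternating knots.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the problem of recovering a knot from its $A$-polynomial. The polynomial $A_K(M,L)$, introduced by Cooper, Culler, Gillet, Long and Shalen~\cite{CCGLS}, records the eigenvalues of a meridian and a longitude under the $\SL$-representations of the knot group. It does not separate all knots: the torus knots of types $(3,35)$ and $(5,21)$ have the same polynomial. On the other hand it detects the unknot, by theorems of Dunfield--Garoufalidis~\cite{DG} and Boyer--Zhang~\cite{BZ}. Ni and Zhang~\cite{NZ} proved that the $A$-polynomial and knot Floer homology together detect the torus knots and an infinite family of hyperbolic knots. Baldwin and Sivek~\cite{BS1,BS2} proved that a variant of the $A$-polynomial recognizes the class of torus knots, and found which individual torus knots it detects.

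Two--bridge knots are the usual test case for such questions. The Jones polynomial fails to separate them~\cite{Kanenobu,LR}. Their $A$-polynomials have been computed for twist knots and for some double twist knots~\cite{HS,Petersen}, and the degrees have been studied in general~\cite{Nagasato,BC}. To our knowledge, it has remained open whether two different two--bridge knots can have the same $A$-polynomial. We prove that they cannot.

Our starting point is a theorem of Yamaguchi~\cite{Y}. It expresses the Reidemeister torsion of the double branched cover $\Sigma_2$ of a knot, for a non--trivial character $\xi$, by the formula
$$
|\Tor(\Sigma_2;\C_\xi)|^2=|P(1)^2\cdot F([\rho'])|.
$$
Here $P$ comes from a twisted Alexander polynomial, $\rho'$ is an irreducible metabelian representation, and $F$ is a rational function on the character variety. Since torsion classifies lens spaces, Yamaguchi concluded that these products classify two--bridge knots up to mirror image. We observe that $F=(2\,d\log M/d\log L)^2$, so that the second factor can be read from the $A$-polynomial. The first factor is not part of that data. Our task is to recover the lens space without it.

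We do this in three steps. First, for the two--bridge knot $K(p,q)$, we describe the curve $A_K=0$ near $M=i$. Apart from the line $L=1$, it consists of smooth branches through $(i,1)$, indexed by the $p$-th roots of unity $\xi\neq1$. We write $2s_q(\xi)$ for the value of $d\log L/d\log M$ on such a branch at $(i,1)$. Second, we show that the slope alone remembers part of the torsion:
$$
s_q(\xi)\equiv -p\,\frac{\Tor(\Sigma_2;\C_\xi)^2}{\Tor(\Sigma_2;\C_{\xi^2})}\pmod 4 .
$$
Third, we replace the Franz independence lemma, which underlies the classification of lens spaces, by a statement modulo $4$ about four roots of unity. That statement has exceptions, which we find and treat separately. The outcome is Theorem~\ref{thm:main}: \emph{two--bridge knots with the same $A$-polynomial are isotopic.}

As an application we compare two--bridge knots with other knots. The shape of the curve near $M=i$ turns out to characterize two--bridge knots among hyperbolic knots. This gives Theorem~\ref{thm:detection}: \emph{if $K$ is a two--bridge knot, and $K'$ has the same $A$-polynomial and is not a prime satellite knot, then $K'$ is isotopic to $K$.} We do not know whether the restriction on $K'$ can be removed.

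Several ingredients have precedents. The branches at binary dihedral representations were studied by Burde~\cite{Burde90}, and their slopes are combinations of the dihedral linking numbers of~\cite{Burde75}. Nagasato~\cite{Nagasato} related the metabelian characters to the $A$-polynomial, and B\'enard, Florens and Rodau~\cite{BFR} developed $d\log L/d\log M$ as an invariant of representations. Our treatment of sums of roots of unity follows the method of Mann~\cite{Mann}. Short relations modulo $2$ were classified by Kedlaya, Kolpakov, Poonen and Rubinstein~\cite{KKPR}; we prove the few cases that we need.

\medskip

Section~\ref{sec:prelim} collects the facts that we use about $A$-polynomials, two--bridge knots and torsion. Section~\ref{sec:main} carries out the three steps and proves the main theorem. Section~\ref{sec:application} contains the comparison with torus knots, composite knots and hyperbolic knots.

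\section{Preliminaries}\label{sec:prelim}

Knots are unoriented and lie in the oriented three--sphere. Thus a chiral knot is different from its mirror image. We write $i=\sqrt{-1}$.

\subsection{The $A$-polynomial}
Let $E_K$ be the exterior of a knot $K$, and let $\mu$ and $\lambda$ be a meridian and a preferred longitude. Denote by $\eig_K\subset(\C^*)^2$ the set of pairs $(M,L)$ for which there is a representation $\rho\colon\pi_1(E_K)\to\SL$ such that $\rho(\mu)$ and $\rho(\lambda)$ have a common eigenvector, with eigenvalues $M$ and $L$. This set is constructible and has dimension one~\cite{CCGLS}.

\begin{definition}
Let $C_K$ be the union of the one--dimensional components of the Zariski closure of $\eig_K$ in $(\C^*)^2$. The \emph{$A$-polynomial} $A_K\in\Z[M,L]$ is the primitive square--free polynomial, divisible by neither $M$ nor $L$, which defines $C_K$. It is considered up to sign.
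\end{definition}

The sets $\eig_K$ and $C_K$ differ in finitely many points. The reducible representations give the line $L=1$, so $L-1$ divides $A_K$. Some authors remove this factor or keep multiplicities. Their polynomials determine ours, so our results hold for those conventions too.

\begin{proposition}[\cite{DG,BZ}]\label{prop:unknot}
We have $A_K=L-1$ if and only if $K$ is the unknot.
\end{proposition}

\subsection{Two--bridge knots and their representations}
Let $p\geq3$ be odd and let $q$ be prime to $p$. We write $\bar q$ for the inverse of $q$ modulo $p$. By Schubert's classification (see~\cite[Chapter~12]{BuZi}), the two--bridge knots $K(p,q)$ and $K(p',q')$ are isotopic if and only if $p=p'$ and $q'\equiv q$ or $\bar q \pmod p$. The mirror image of $K(p,q)$ is $K(p,-q)$. The knots $K(p,\pm1)$ are the torus knots of type $(2,\pm p)$.

Let $[n]$ be the least non--negative residue of $n$ modulo $p$, and put
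$$
\eps_j=(-1)^{j+[qj]}\quad(1\leq j\leq p-1),\qquad \sigma=\sum_{j=1}^{p-1}\eps_j .
$$
When $q$ is odd this is the usual sign $(-1)^{\lfloor jq/p\rfloor}$. We have $\eps_{p-j}=\eps_j$, and $\sigma$ is even. The group of $K(p,q)$ and its peripheral elements are
$$
\langle x,y\mid wx=yw\rangle,\qquad
w=x^{\eps_1}y^{\eps_2}\cdots x^{\eps_{p-2}}y^{\eps_{p-1}},\qquad
\mu=x,\quad \lambda=w^*wx^{-2\sigma},
$$
where $w^*$ is $w$ written backwards. Consider the assignment
\begin{equation}\label{eqn:riley}
x\mapsto\begin{pmatrix}M&1\\0&M^{-1}\end{pmatrix},\qquad
y\mapsto\begin{pmatrix}M&0\\-u&M^{-1}\end{pmatrix},
\end{equation}
under which $xy^{-1}$ has trace $u+2$.

\begin{proposition}[Riley~\cite{Riley}]\label{prop:riley}
There is a polynomial $R\in\Z[v,u]$, monic of degree $(p-1)/2$ in $u$, such that \eqref{eqn:riley} defines a representation if and only if $R(M^2+M^{-2},u)=0$.
\end{proposition}

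Every irreducible representation has the form~\eqref{eqn:riley} in a suitable basis, whose first vector may be any given eigenvector of $\rho(x)$. Hence $\eig_K$ is the union of the line $L=1$ and the image of Riley's curve under the map $(M,u)\mapsto(M,L)$, where $L$ is the upper left entry of $\rho(\lambda)$.

The solutions with $M=i$ are the irreducible metabelian representations. The following description is well known~\cite{Burde90,Nagasato}. We recall its proof in order to fix notation.

\begin{lemma}\label{lem:metabelian}
The roots of $R(-2,u)$ are simple. They are the numbers $\xi+\xi^{-1}-2$, where $\xi^p=1$ and $\xi\neq1$.
\end{lemma}

\begin{proof}
Let $X$ and $Y$ be the matrices~\eqref{eqn:riley} for $M=i$, and put $g=XY^{-1}$. Then
\begin{equation}\label{eqn:dihedral}
X^2=Y^2=-1,\qquad XgX^{-1}=g^{-1},\qquad Y=g^{-1}X .
\end{equation}
The word $w$ is sent to $\pm g^{(p-1)/2}$. So the relation $wxw^{-1}=y$ becomes $g^{p-1}X=g^{-1}X$, that is, $g^p=1$. This holds when $\tr g=\xi+\xi^{-1}$ with $\xi$ as in the statement. We have found $(p-1)/2$ distinct roots, and there is no room for others.
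\end{proof}

\subsection{Torsion of lens spaces and congruences}
The double branched cover of $K(p,q)$ is the lens space $\Sigma_2=L(p,q)$. We identify a character of its fundamental group with the value $\xi$ on a standard generator. For $\xi\neq1$ the Reidemeister torsion is represented by
\begin{equation}\label{eqn:torsion}
\Tor(\Sigma_2;\C_\xi)=(1-\xi)^{-1}(1-\xi^{\bar q})^{-1};
\end{equation}
see~\cite[Section~10]{Turaev}. We always use this representative.

Let $U_n$ be the group of $n$-th roots of unity. All congruences modulo $2$ or $4$ are taken in the ring generated by the roots of unity of odd order and the inverses of the odd integers. For odd $n$, an element of $\Z[U_n]$ is divisible by $2$ in this ring only if it is divisible by $2$ in $\Z[U_n]$, because $\Z[U_n]$ is integrally closed.

If $\alpha\neq1$ has odd order, then $1-\alpha$ divides that order and is therefore a unit. In particular, distinct roots of unity of odd order are incongruent modulo $2$. We put
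$$
c(\alpha)=\frac{1+\alpha}{1-\alpha}=-1+\frac{2}{1-\alpha}.
$$
Then
\begin{equation}\label{eqn:c}
c(\alpha^{-1})=-c(\alpha),\qquad c(\alpha)^2\equiv1\pmod4,\qquad
\frac{\Tor(\Sigma_2;\C_\xi)^2}{\Tor(\Sigma_2;\C_{\xi^2})}=c(\xi)\,c(\xi^{\bar q}).
\end{equation}

\section{Main results}\label{sec:main}

In Subsection~\ref{sub:branches} we determine the tangent lines to $C_K$ at $(i,1)$ for $K=K(p,q)$. In Subsection~\ref{sub:congruence} we compare their slopes with the torsion~\eqref{eqn:torsion}. Subsection~\ref{sub:roots} supplies the arithmetic needed to recover $p$ and $q$ from this comparison.

\subsection{Branches through the metabelian representations}\label{sub:branches}

\begin{definition}
For a $p$-th root of unity $\xi\neq1$, the \emph{slope} of $K=K(p,q)$ at $\xi$ is
$$
s_q(\xi)=\sum_{j=1}^{p-1}\eps_j(\xi^j-1).
$$
We denote by $\slopes(K)$ the set of these numbers, without multiplicities.
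\end{definition}

The definition of $\eps_j$ gives the symmetries
\begin{equation}\label{eqn:symmetries}
s_q(\xi^{-1})=s_q(\xi),\qquad s_{-q}(\xi)=-s_q(\xi),\qquad s_{\bar q}(\xi^{\bar q})=s_q(\xi).
\end{equation}
For the last one, use $[qj]$ as the index of summation. In particular the slopes are real algebraic integers. For the torus knots we have $\slopes(K(p,\pm1))=\{\mp p\}$.

\begin{proposition}\label{prop:branches}
Let $K=K(p,q)$. Over a small disk $D$ centered at $M=i$, the curve $C_K$ is the union of the line $L=1$ and the graphs of holomorphic functions $L_\xi$, where $\xi^p=1$ and $\xi\neq1$. Every other irreducible component of $C_K$ than that line contains one of these graphs. Moreover:
\begin{enumerate}
\item $L_\xi(i)=1$;
\item $d\log L_\xi/d\log M=2s_q(\xi)$ at $M=i$;
\item $|L_\xi(M)|=1$ for $M\in D$ with $|M|=1$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:riley} and Lemma~\ref{lem:metabelian}, the roots of $R(M^2+M^{-2},u)$ are given on a small disk $D$ by holomorphic functions $u_\xi(M)$, with $u_\xi(i)=\xi+\xi^{-1}-2$. Let $L_\xi(M)$ be the upper left entry of the corresponding matrix $\rho(\lambda)$. Over $D$, the set $\eig_K$ is the union of the line and these graphs. This union is closed and has no isolated points, so it coincides there with $C_K$. Since $R$ is monic, each component of Riley's curve maps onto the $M$-line $\C^*$. This proves the assertion about components.

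We prove (1) and (2) together. Put $M=ie^{i\tau}$. Along the branch $u_\xi$ we can write
$$
\rho_\tau(x)=X_\tau\exp(\tau X_\tau),\qquad \rho_\tau(y)=Y_\tau\exp(\tau Y_\tau),
$$
where $X_\tau$ and $Y_\tau$ are trace--free, have square $-1$, and depend holomorphically on $\tau$.

For any two matrices $X,Y$ with square $-1$, let $\Lambda(\tau,X,Y)$ be the value of the word $\lambda$ at $X\exp(\tau X)$ and $Y\exp(\tau Y)$. When $\tau=0$, the word $w^*w$ collapses from the middle to $(-1)^{p-1}=1$, and $X^{-2\sigma}=1$ because $\sigma$ is even. Thus $\Lambda(0,X,Y)=1$ for all $X$ and $Y$. This proves (1). It also shows that the variation of $X_\tau$ and $Y_\tau$ does not contribute to the derivative of $\rho_\tau(\lambda)$ at $\tau=0$. So we may hold $X=X_0$ and $Y=Y_0$ fixed when computing it.

Let $g=XY^{-1}$, which has eigenvalues $\xi^{\pm1}$. By~\eqref{eqn:dihedral}, the matrix $X$ or $Y$ in the $j$-th position of $w$, conjugated by the product of those which precede it, is $g^{j-1}X$. Denote by $W(\tau)$ and $W^*(\tau)$ the values of $w$ and $w^*$. The Leibniz rule gives
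$$
\dot W(0)=BW(0),\qquad \dot W^*(0)=W^*(0)B,\qquad B=\sum_{j=1}^{p-1}\eps_jg^{j-1}X .
$$
Since $W^*(0)=W(0)^{-1}=\pm g^{-(p-1)/2}$ and $g^p=1$, we obtain
$$
\frac{d}{d\tau}\rho_\tau(\lambda)\Big|_{\tau=0}
=2W(0)^{-1}BW(0)-2\sigma X
=2\sum_{j=1}^{p-1}\eps_j(g^{j}-1)X=2s_q(\xi)X .
$$
The last equality holds because $g$ is diagonalizable and $s_q(\xi)=s_q(\xi^{-1})$. The upper left entry of $X$ is $i$, and $d\log M/d\tau=i$. This proves (2).

For (3), let $M=e^{i\theta}$ with $\theta$ close to $\pi/2$. The polynomial $R(2\cos2\theta,u)$ is real, so its simple real roots at $\theta=\pi/2$ stay real. Hence $u_\xi(M)$ lies in the interval $(-4\sin^2\theta,0)$. Two elements of $\SU$ with trace $2\cos\theta$, whose axes form an angle $\varphi$, have a quotient with trace $2-4\sin^2\theta\sin^2(\varphi/2)$. We choose $\varphi$ so that this equals $2+u_\xi(M)$. The traces of $x$, $y$ and $xy^{-1}$ determine the trace of every word. Therefore $\tr\rho(\lambda)\in[-2,2]$, which means that $|L_\xi(M)|=1$.
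\end{proof}

\begin{remark}
With $I_\gamma$ denoting the trace function of $\gamma$, the function of~\cite{Y} is
$$
F=\frac{I_\lambda^2-4}{I_{\mu^2}^2-4}\left(\frac{dI_{\mu^2}}{dI_\lambda}\right)^2 .
$$
Substituting $I_\lambda=L+L^{-1}$ and $I_{\mu^2}=M^2+M^{-2}$, we see that its value at the metabelian character indexed by $\xi$ is $s_q(\xi)^{-2}$.
\end{remark}

\subsection{Slopes and the torsion of the double branched cover}\label{sub:congruence}

\begin{proposition}\label{prop:congruence}
For every $p$-th root of unity $\xi\neq1$, we have
$$
s_q(\xi)\equiv-p\,c(\xi)\,c(\xi^{\bar q})
=-p\,\frac{\Tor(\Sigma_2;\C_\xi)^2}{\Tor(\Sigma_2;\C_{\xi^2})}\pmod4 .
$$
\end{proposition}

\begin{proof}
Since $\sum_{j=1}^{p-1}(\xi^j-1)=-p$, we have
$$
s_q(\xi)=-p-2b,\qquad b=\sum_{\eps_j=-1}(\xi^j-1).
$$
The number of terms of $b$ is even, because $\eps_{p-j}=\eps_j$. Also, $\eps_j=-1$ exactly when $j+[qj]$ is odd. Using $\sum_{j=1}^{p-1}j\xi^j=p/(\xi-1)$, we get
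$$
b\equiv\sum_{j=1}^{p-1}(j+[qj])\xi^j=\frac{p}{\xi-1}+\frac{p}{\xi^{\bar q}-1}
\equiv\frac1{1-\xi}+\frac1{1-\xi^{\bar q}}\pmod2 .
$$
By the definition of $c$, it follows that $c(\xi)c(\xi^{\bar q})\equiv1+2b\pmod 4$. We multiply by the odd number $-p$ to conclude.
\end{proof}

\begin{corollary}\label{cor:parity}
Let $\xi\neq 1$ have order $d$ dividing $p$.
\begin{enumerate}
\item We have $s_q(\xi)\equiv1\pmod2$. In particular $s_q(\xi)\neq0$.
\item We have $s_q(\xi)\equiv\pm1\pmod4$ if and only if $q\equiv\pm1\pmod d$.
\item If all elements of $\slopes(K(p,q))$ are rational, then $q\equiv\pm1\pmod p$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first claim holds because $c(\alpha)\equiv1\pmod2$. By~\eqref{eqn:c}, the congruence in (2) is equivalent to $c(\xi)\equiv c(\xi^{\pm\bar q})\pmod4$. This says that $\xi\equiv\xi^{\pm\bar q}\pmod2$, that is, $\xi=\xi^{\pm\bar q}$. A rational slope is an odd integer, so (3) follows from (2) with $d=p$.
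\end{proof}

Propositions~\ref{prop:branches} and Corollary~\ref{cor:parity}(1) give the following.

\begin{corollary}\label{cor:tangent}
For a two--bridge knot $K$, the set $\slopes(K)$ consists of the non--zero numbers $s$ such that the line $L-1=-2is(M-i)$ is tangent to a branch of $C_K$ at $(i,1)$. Hence $A_K$ determines $\slopes(K)$.
\end{corollary}

\subsection{An independence lemma modulo four}\label{sub:roots}
If two knots have a slope in common, Proposition~\ref{prop:congruence} yields a congruence among four values of $c$. We now solve this congruence.

\begin{definition}
A finite set of roots of unity of odd order is \emph{null} if its sum is congruent to $0$ modulo $2$. A non--empty null set is \emph{minimal} if it has no non--empty proper null subset.
\end{definition}

Every null set is a disjoint union of minimal ones.

\begin{lemma}\label{lem:null}
Let $S\subset U_n$ be a minimal null set, with $n$ odd, and suppose that the quotients of its elements generate $U_n$. Then $n$ is square--free. For a prime $\ell$ dividing $n$ and a generator $\gamma$ of $U_\ell$, write
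$$
S=S_0\sqcup\gamma S_1\sqcup\dots\sqcup\gamma^{\ell-1}S_{\ell-1},\qquad S_j\subset U_{n/\ell}.
$$
Then the sets $S_j$ are all non--empty, and their sums are congruent modulo $2$.

In particular, a non--empty null set with at most five elements is a coset of $U_3$ or of $U_5$.
\end{lemma}

\begin{proof}
Let $\ell$ be a prime dividing $n$. By hypothesis, $S$ meets at least two cosets of $U_{n/\ell}$. By minimality, its intersections with these cosets cannot all be null.

If $\ell^2$ divides $n$, then a system of coset representatives is a basis of $\Z[U_n]$ over $\Z[U_{n/\ell}]$. All the intersections would then be null. So $n$ is square--free, and $1,\gamma,\dots,\gamma^{\ell-2}$ is a basis. As $\gamma^{\ell-1}$ is minus the sum of these elements, the sums of the $S_j$ are congruent modulo $2$. If one $S_j$ were empty, all of them would be null.

For the last claim, take a minimal null set with at most five elements and translate it so that it contains $1$. It satisfies the hypothesis for some $n>1$, and $n$ divides $15$. If $5$ divides $n$, the five sets $S_j$ are singletons with congruent elements. They are then equal, and the set is $U_5$. Otherwise $n=3$ and the set is $U_3$. A union of two disjoint minimal sets thus has at least six elements.
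\end{proof}

\begin{proposition}\label{prop:four}
Let $\alpha_1,\dots,\alpha_4$ be roots of unity of odd order, all different from $1$, such that
$$
c(\alpha_1)c(\alpha_2)c(\alpha_3)c(\alpha_4)\equiv\pm1\pmod4 .
$$
After permuting them and inverting some of them, we are in one of the following cases:
\begin{enumerate}
\item[(a)] $\alpha_1=\alpha_2$ and $\alpha_3=\alpha_4$;
\item[(b)] $(\alpha_1,\dots,\alpha_4)=(\beta,\beta\omega,\beta\omega^2,\beta^3)$, where $\omega$ has order $3$;
\item[(c)] all $\alpha_j$ lie in $U_{15}$, or all $\alpha_j$ lie in $U_{21}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Inverting $\alpha_1$ if necessary, we may assume that the sign is $+$. Then $\prod(1+\alpha_j)\equiv\prod(1-\alpha_j)\pmod4$. In terms of the elementary symmetric functions of the $\alpha_j$, this reads $e_1+e_3\equiv0\pmod2$.

Let $U_n$ be the group generated by the $\alpha_j$. Let $\delta\in U_n$ be the square root of $\alpha_1\alpha_2\alpha_3\alpha_4$, and put $z_j=\delta/\alpha_j$. Then $z_1z_2z_3z_4=\delta^2$, so the $z_j$ also generate $U_n$. Dividing the congruence by $\delta$ gives
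$$
\sum_{j=1}^4(z_j+z_j^{-1})\equiv0\pmod2 .
$$
Let $S$ be the set of roots of unity which occur an odd number of times among these eight terms. It is null, it is invariant under inversion, and it does not contain $1$. So $|S|$ is even, and Lemma~\ref{lem:null} leaves the possibilities $|S|=0,6,8$.

Suppose that $S$ is empty. After renumbering, $z_2=z_1^{\pm1}$ and $z_4=z_3^{\pm1}$. If $z_2=z_1$ and $z_4=z_3^{-1}$, then $\delta=z_1$ and $\alpha_1=1$, which is excluded. The other mixed choice is excluded in the same way. If both signs are $+$, then $\alpha_1=\alpha_2$ and $\alpha_3=\alpha_4$. If both are $-$, then $\delta=1$, so $\alpha_1=\alpha_2^{-1}$ and $\alpha_3=\alpha_4^{-1}$. This is case (a).

If $|S|=8$, then $S$ contains all the $z_j$. If $|S|=6$, it contains three of them and the remaining one equals $1$. In both cases $S$ generates $U_n$.

Suppose that $S$ is minimal. The quotients of its elements include their squares, and so they generate $U_n$. By Lemma~\ref{lem:null}, $n$ divides $105$. If $7$ does not divide $n$, we are in case (c). Otherwise we take $\ell=7$ in that lemma. The set $S_0$ is non--empty, invariant under inversion, and does not contain $1$. It therefore has at least two elements. Hence it has exactly two, and $S_1,\dots,S_6$ are singletons. These singletons are equal, and $S_6=S_1^{-1}$, so they are all $\{1\}$. Then $S_0\cup\{1\}$ is a null set with three elements, and must be $U_3$. Thus $S\subset U_{21}$, and we are again in case (c).

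Finally suppose that $S$ is not minimal. A coset of $U_3$ or $U_5$ which is invariant under inversion contains $1$, and so cannot lie in $S$. If $|S|=8$, then $S$ contains exactly one coset of $U_5$, which is invariant; this is impossible. Hence $|S|=6$, and $S$ is the union of two cosets of $U_3$ exchanged by inversion. We may assume that $z_4=1$ and that $z_1,z_2$ lie in the same coset. Write the third element of that coset as $\beta^2$, with $\beta\in U_n$. Then, for a suitable $\omega$,
$$
z_1=\beta^2\omega,\qquad z_2=\beta^2\omega^2,\qquad z_3=\beta^{\pm2}.
$$
For the sign $+$ we get $\delta=\beta^3$, and the $\alpha_j$ are $\beta\omega^2,\beta\omega,\beta,\beta^3$. For the sign $-$ we get $\delta=\beta$, and the $\alpha_j$ are $(\beta\omega)^{-1},(\beta\omega^2)^{-1},\beta^3,\beta$. This is case (b).
\end{proof}

\subsection{Main theorem}
We can now recover a two--bridge knot from the tangent lines at $(i,1)$.

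\begin{theorem}\label{thm:main}
For two--bridge knots $K$ and $K'$, the following are equivalent:
\begin{enumerate}
\item $K$ and $K'$ are isotopic;
\item $A_K=A_{K'}$;
\item $\slopes(K)=\slopes(K')$.
\end{enumerate}
\end{theorem}

Case (c) of Proposition~\ref{prop:four} will leave thirteen knots, which we separate first.

\begin{lemma}\label{lem:small}
The knots $K(p,q)$ with $p\in\{5,7,15,21\}$ and $q\not\equiv\pm1\pmod p$ have pairwise different sets of slopes.
\end{lemma}

\begin{proof}
Let $t_d$ be the average of the Galois conjugates of $s_q(\xi)$, for $\xi$ of order $d$. The set $\slopes(K)$ determines the set $\{t_d: d\mid p,\ d>1\}$. The average $m_e$ of the primitive $e$-th roots of unity equals $1,-\frac12,-\frac14,-\frac16,\frac18,\frac1{12}$ for $e=1,3,5,7,15,21$, and
$$
t_d=2\sum_{j=1}^{(p-1)/2}\eps_j\,\bigl(m_{d/\gcd(d,j)}-1\bigr).
$$
Up to mirror image, the knots in question are those of the following table.
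$$
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|l}
(p,q)&\eps_1,\dots,\eps_{(p-1)/2}&\text{averages}\\ \hline
(5,3)&{+}{-}&t_5=0\\
(7,3)&{+}{+}{-}&t_7=-\frac73\\
(15,7)&{+}{+}{-}{-}{+}{+}{-}&t_3=-3,\ t_5=0,\ t_{15}=-3\\
(15,11)&{+}{-}{+}{+}{-}{+}{-}&t_3=3,\ t_5=-5,\ t_{15}=-2\\
(21,5)&{+}{+}{+}{+}{-}{-}{-}{-}{+}{+}&t_3=-3,\ t_7=-7,\ t_{21}=-3\\
(21,11)&{+}{-}{-}{+}{+}{-}{-}{+}{+}{-}&t_3=-3,\ t_7=-\frac73,\ t_{21}=\frac53\\
(21,13)&{+}{-}{-}{+}{-}{-}{+}{+}{-}{+}&t_3=-9,\ t_7=\frac73,\ t_{21}=\frac13
\end{array}
$$
The first knot is amphichiral. For the other six, the mirror image has the opposite averages. The thirteen resulting sets are distinct.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly (1) implies (2), and (2) implies (3) by Corollary~\ref{cor:tangent}. Assume (3), and write $K=K(p,q)$ and $K'=K(p',q')$ with $p\geq p'$.

If one of the two knots is a torus knot, then so is the other, by Corollary~\ref{cor:parity}(3). Their common slope $\mp p$ then shows that they are isotopic. So we assume that $q\not\equiv\pm1\pmod p$ and $q'\not\equiv\pm1\pmod{p'}$.

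Let $\xi$ have order $p$. There is a root of unity $\eta$, of some order $d>1$ dividing $p'$, such that $s_q(\xi)=s_{q'}(\eta)$. Corollary~\ref{cor:parity}(2), applied to both sides, gives $q'\not\equiv\pm1\pmod d$. In particular $d\neq3$. By Proposition~\ref{prop:congruence} and~\eqref{eqn:c},
$$
c(\xi)\,c(\xi^{\bar q})\,c(\eta)\,c(\eta^{\bar q'})\equiv\pm1\pmod4 ,
$$
where $\bar q'$ is the inverse of $q'$ modulo $p'$. We apply Proposition~\ref{prop:four} to these four roots of unity. The first two have order $p$, and the last two have order $d\leq p$.

\emph{Case (a).} Since $\xi^{\bar q}\neq\xi^{\pm1}$, each of $\xi,\xi^{\bar q}$ is paired with one of $\eta,\eta^{\bar q'}$. Hence $d=p'=p$. By~\eqref{eqn:symmetries}, replacing $(q',\eta)$ with $(\bar q',\eta^{\bar q'})$ changes neither the knot $K'$ nor the slope. So we may assume that $\eta=\xi^{\pm1}$ and $\eta^{\bar q'}=\xi^{\pm\bar q}$, with independent signs. Then $q'\equiv\pm q\pmod p$. If $q'\equiv-q$, then~\eqref{eqn:symmetries} gives $s_q(\xi)=s_{q'}(\eta)=-s_q(\xi)$, contrary to Corollary~\ref{cor:parity}(1). Thus $K'$ is isotopic to $K$.

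\emph{Case (c).} Here $p$ and $d$ both lie in $\{5,15\}$ or both lie in $\{7,21\}$. Since $p'$ is an odd multiple of $d$ and $p'\leq p$, it lies in the same set. Lemma~\ref{lem:small} shows that $K'$ is isotopic to $K$.

\emph{Case (b).} If $9$ divided the order of $\beta$, three of the four roots would have one order and the fourth a smaller one, which is impossible. After multiplying $\beta$ by a power of $\omega$, we may therefore assume that its order $e>1$ is prime to $3$. Then $\beta\omega$ and $\beta\omega^2$ have order $3e$, while $\beta$ and $\beta^3$ have order $e$. So $p=3e$ and $d=e$. Up to inversions,
$$
\{\xi,\xi^{\bar q}\}=\{\beta\omega,\beta\omega^2\},\qquad \{\eta,\eta^{\bar q'}\}=\{\beta,\beta^3\}.
$$
Cubing the first equality gives
\begin{equation}\label{eqn:b1}
q\equiv\pm1\pmod e .
\end{equation}
The second gives $q'\equiv\pm3^{\pm1}\pmod e$, and therefore
\begin{equation}\label{eqn:b2}
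q'\not\equiv\pm1\pmod f\quad\text{for every divisor $f>1$ of $e$.}
\end{equation}
Now $p'$ is an odd multiple of $e$ not exceeding $3e$, so $p'=e$ or $p'=p$.

If $p'=e$, then~\eqref{eqn:b2} and Corollary~\ref{cor:parity}(2) show that no slope of $K'$ is congruent to $\pm1$ modulo $4$. But the slope $s_q(\omega)$ of $K$ is, since $q\equiv\pm1\pmod3$. This is a contradiction.

If $p'=p$, we repeat the whole argument with $K$ and $K'$ exchanged. Case (b) cannot occur this time, because~\eqref{eqn:b1} would then hold for $q'$, contrary to~\eqref{eqn:b2}. So case (a) or (c) occurs, and the knots are isotopic.
\end{proof}

\begin{remark}
Taking for $K'$ the mirror image of $K$, we see that a two--bridge knot is amphichiral if and only if $C_K$ is invariant under $L\mapsto L^{-1}$.
\end{remark}

\section{Application to the detection of two--bridge knots}\label{sec:application}

We now allow $K'$ to be an arbitrary knot. Subsection~\ref{sub:nonhyperbolic} treats torus knots and composite knots, and Subsection~\ref{sub:hyperbolic} treats hyperbolic knots. The following property extracts from Proposition~\ref{prop:branches} what we need in the torus and hyperbolic cases.

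\begin{definition}
A knot $K$ has \emph{Property D} if
\begin{enumerate}
\item[(D1)] the only point of $C_K$ with $M=i$ is $(i,1)$;
\item[(D2)] every point $(e^{i\theta},L)$ of $C_K$, with $\theta$ real and sufficiently close to $\pi/2$, satisfies $|L|=1$.
\end{enumerate}
\end{definition}

Every two--bridge knot has Property D, and the property depends only on $A_K$.

\subsection{Non--hyperbolic knots}\label{sub:nonhyperbolic}

\begin{lemma}\label{lem:torus}
A non--trivial torus knot with Property D is a two--bridge knot.
\end{lemma}

\begin{proof}
Up to mirror image, the curve of the torus knot of type $(a,b)$ with $a,b>2$ contains both curves $LM^{ab}=1$ and $LM^{ab}=-1$; see~\cite{CCGLS,NZ}. These have different points over $M=i$, so (D1) fails. The remaining torus knots are of type $(2,b)$.
\end{proof}

A connected sum of two--bridge knots does have Property D. We exclude composite knots by the parity of the slopes instead.

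\begin{proposition}\label{prop:composite}
A composite knot does not have the $A$-polynomial of a two--bridge knot.
\end{proposition}

\begin{proof}
Suppose that $A_{K_1\#K_2}=A_K$, where $K_1$ and $K_2$ are non--trivial and $K=K(p,q)$. The group of $K_1\#K_2$ is the amalgam of the two knot groups along the meridian, and its longitude is the product of the two longitudes. A meridian with eigenvalue $M\neq\pm1$ can be diagonalized. Hence the fiber of $\eig_{K_1\#K_2}$ over such an $M$ consists of the products $L_1L_2$ with $(M,L_j)\in\eig_{K_j}$.

Taking one factor equal to $1$, we find that each $C_{K_j}$ is a union of components of $C_K$. Let $B$ be the set of germs at $M=i$ formed by the constant $1$ and the functions $L_\xi$ of Proposition~\ref{prop:branches}. Let $B_j\subset B$ be the subset of germs whose graphs lie in $C_{K_j}$. Then $B=B_1B_2$. By Propositions~\ref{prop:unknot} and~\ref{prop:branches}, each $B_j$ contains a germ other than $1$.

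Call $\frac12\,d\log f/d\log M$ at $M=i$ the slope of a germ $f$. It is additive under products. By Corollary~\ref{cor:parity}(1), every element of $B$ other than $1$ has slope congruent to $1$ modulo $2$. If $f_j\in B_j\setminus\{1\}$, the slope of $f_1f_2$ is congruent to $0$, and hence $f_1f_2=1$. As this holds for all choices, there is a germ $f$ such that
$$
B_1=\{1,f\},\qquad B_2=\{1,f^{-1}\},\qquad B=\{1,f,f^{-1}\}.
$$
Thus $A_{K_1}/(L-1)$ has degree one in $L$, and $f\in\Q(M)$. The slope $s$ of $f$ lies in $\Q(i)$ and is real, so it is rational. We conclude that $\slopes(K)=\{s,-s\}$ consists of two distinct rational numbers. By Corollary~\ref{cor:parity}(3), $K$ is a torus knot. But such a knot has only one slope.
\end{proof}

\subsection{Hyperbolic knots}\label{sub:hyperbolic}
Let $O(K)$ be the orbifold with underlying space $S^3$, singular set $K$ and cone angle $\pi$. We use the following dichotomy from the proof of Thurston's orbifold theorem.

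\begin{proposition}[{\cite[Theorem~A and Chapter~2]{BP}; see also~\cite{CHK}}]\label{prop:cone}
Let $K$ be a hyperbolic knot. Then $O(K)$ is spherical, or for every $\alpha\in(0,\pi)$ there is a hyperbolic cone structure on $S^3$ with singular set $K$ and cone angle $\alpha$.
\end{proposition}

We recall how the cited results give this form of the statement. Hyperbolic cone structures exist for small angles by hyperbolic Dehn surgery, and they can always be deformed to nearby angles~\cite{HK}. Suppose that they exist for all angles less than some $\alpha_0<\pi$, but not for $\alpha_0$. By Theorem~A of~\cite{BP}, either there is an embedded sphere meeting $K$ transversely in three points, or the rescaled structures have a subsequence converging to a Euclidean cone structure of angle $\alpha_0$ on $(S^3,K)$. The first alternative is impossible by parity. In the second, $O(K)$ is irreducible, is finitely covered by the manifold $\Sigma_2$, and carries a Euclidean cone structure with angle smaller than its orbifold angle. Such an orbifold is spherical, as shown in~\cite[Chapter~2]{BP} by means of Hamilton's theorem on non--negative Ricci curvature.

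\begin{proposition}\label{prop:recognition}
A hyperbolic knot has Property D if and only if it is a two--bridge knot.
\end{proposition}

\begin{proof}
Let $K$ be a hyperbolic knot with Property D. We must show that it is a two--bridge knot. Since $H^2(E_K;\Z/2)=0$, the holonomy representations below lift to the double covers of their target groups.

Consider a hyperbolic cone structure of angle $\alpha\in(0,\pi)$. Its holonomy has a lift to $\SL$ for which $\mu$ has the eigenvalue $e^{i\alpha/2}$. The longitude translates along the axis of $\mu$ by the length of the singular geodesic, which is positive. We obtain a point $(e^{i\alpha/2},L)\in\eig_K$ with $|L|\neq1$. All but finitely many points of $\eig_K$ lie on $C_K$. So, by (D2), these structures cannot exist for all $\alpha\in(0,\pi)$. Proposition~\ref{prop:cone} now shows that $O(K)=S^3/G$ for a finite subgroup
$$
G\cong\pi_1(E_K)/\langle\!\langle\mu^2\rangle\!\rangle
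$$
of $\mathrm{SO}(4)$.

We claim that $\lambda$ is trivial in $G$. Lift the holonomy to a pair $(\rho_1,\rho_2)\colon\pi_1(E_K)\to\SU\times\SU$. The meridian acts as an involution different from $-1$, so $\rho_1(\mu)^2=\rho_2(\mu)^2=-1$. If $\rho_j$ is reducible, then it is abelian and $\rho_j(\lambda)=1$.

Suppose that $\rho_j$ is irreducible. Its restriction to the boundary torus is not central. By Thurston's dimension bound~\cite[Proposition~3.2.1]{CS}, its character is not an isolated point of the character variety. On the other hand, only finitely many characters satisfy $\tr\rho(\mu)=0$, because the corresponding projective representations factor through the finite group $G$. Hence the character of $\rho_j$ is a limit of characters with $\tr\rho(\mu)\neq0$. For $M\neq\pm1$ the eigenvalues satisfy
$$
L=\frac{\tr\rho(\mu\lambda)-M^{-1}\tr\rho(\lambda)}{M-M^{-1}} .
$$
Therefore the point $(i,L)$ determined by $\rho_j$ is a limit of points of $\eig_K$ with $M\neq i$, and it lies on $C_K$. By (D1), $L=1$. Since $\rho_j(\lambda)$ is unitary, it is the identity. The claim follows.

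The double branched cover is $\Sigma_2=S^3/\Gamma$, where $\Gamma$ has index two in $G$ and acts freely. The branch curve $\widetilde K\subset\Sigma_2$ is homotopic to a lift of $\lambda$, so it is null--homotopic by the claim. Each component of its preimage in $S^3$ therefore projects injectively to $\widetilde K$. These components are the fixed sets of involutions in $G$, and so they are great circles. Since $-1$ preserves every great circle, we have $-1\notin\Gamma$.

The only involution in $\mathrm{SO}(4)$ acting freely on $S^3$ is $-1$. Thus $\Gamma$ has odd order, and it embeds in $\mathrm{SO}(4)/\{\pm1\}=\mathrm{SO}(3)\times\mathrm{SO}(3)$. Subgroups of odd order in $\mathrm{SO}(3)$ are cyclic, so $\Gamma$ is abelian. As it acts freely, it is cyclic. It is non--trivial, since otherwise $K$ would be a great circle in the quotient of $S^3$ by a rotation, hence unknotted. So $\Sigma_2$ is a lens space. By the theorem of Hodgson and Rubinstein~\cite{HR}, a knot whose double branched cover is a lens space is a two--bridge knot.
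\end{proof}

Putting these results together with Theorem~\ref{thm:main}, we reach the detection theorem.

\begin{theorem}\label{thm:detection}
Let $K$ be a two--bridge knot, and let $K'$ be any knot which is not a prime satellite knot. If $A_{K'}=A_K$, then $K'$ is isotopic to $K$.

In particular, this conclusion holds whenever $K'$ is hyperbolic, is alternating, or has bridge number at most three.
\end{theorem}

\begin{proof}
The knot $K'$ is non--trivial by Proposition~\ref{prop:unknot}, and it is prime by Proposition~\ref{prop:composite}. By Thurston's hyperbolization theorem, it is a torus knot or a hyperbolic knot. It has Property D because $K$ does. Lemma~\ref{lem:torus} and Proposition~\ref{prop:recognition} show that $K'$ is a two--bridge knot, and Theorem~\ref{thm:main} shows that it is isotopic to $K$.

For the last assertion, a prime satellite knot is not hyperbolic, is not alternating~\cite{Menasco}, and has bridge number at least four~\cite{Schubert}.
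\end{proof}

\begin{remark}
Property D passes from $A_K$ to its divisors. Hence a hyperbolic knot whose $A$-polynomial divides that of a two--bridge knot is itself a two--bridge knot. This parallels the theorem of Boileau, Boyer, Reid and Wang~\cite{BBRW} on epimorphisms from two--bridge knot groups.
\end{remark}

We close by checking the formulas for the figure--eight knot $K(5,3)$. The non--abelian part of its curve is
$$
L+L^{-1}=M^4-M^2-2-M^{-2}+M^{-4}.
$$
With $M=ie^{i\tau}$, the right hand side is $2-20\tau^2+O(\tau^4)$. A branch with $\log L=2is\tau+O(\tau^2)$ therefore has $s^2=5$. This agrees with Proposition~\ref{prop:branches}, which gives
$$
s_3(\xi)=\xi-\xi^2-\xi^3+\xi^4=\sqrt5\qquad(\xi=e^{2\pi i/5}),
$$
and with the value $F=1/5$ found in~\cite{Y}. In this example the congruence of Proposition~\ref{prop:congruence} is an equality:
$$
-5\,c(\xi)\,c(\xi^2)=5\cot\frac{\pi}{5}\cot\frac{2\pi}{5}=\sqrt5 .
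$$

\end{document}
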